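# Two elementary counterexamples to the regularity of the transport density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dweik's theorem states that the transport density in Monge's problem inherits neither $W^{1,p}$ nor $BV$ regularity from the data, and that it need not be $W^{1,3}$ for smooth data. We give a short proof of a stronger result. For $C^\infty$ data the transport density can have an interior jump, and for $C^1$ data it can have infinite variation. The first example needs one integration by parts, and the second one logarithmic integral.

## 1. Introduction

Let $f^+,f^-\ge 0$ be compactly supported integrable functions on $\mathbb R^d$ with equal mass. Densities given on a domain $\Omega$ are extended by zero. A *plan* is a nonnegative measure $\lambda$ on $\mathbb R^d\times\mathbb R^d$ with marginals $f^+$ and $f^-$. It is *optimal* if it minimizes $\int|z-z'|\,d\lambda$. The *transport density* $\sigma$ is defined from an optimal plan by

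$$
\int\varphi\,d\sigma=\int\!\!\int_0^1\varphi\big((1-\tau)z+\tau z'\big)\,|z-z'|\,d\tau\,d\lambda(z,z').\tag{1}
$$

For such data, $\sigma$ does not depend on the choice of optimal plan [1, 8]. This standard fact is the only result of transport theory that we use.

### Previous results

If $f^\pm\in L^p$, then $\sigma\in L^p$; see [12] and the references there. In the plane, Fragalà, Gelli and Pratelli [9] proved that $\sigma$ is continuous when $f^\pm$ are continuous and positive on disjoint compact convex supports.

Li, Santambrogio and Wang [10], and then Colombo and Indrei [3], gave examples limiting the Hölder exponent of the monotone optimal map. Building on these, Dweik [5] stated the following theorem:

$$
\begin{aligned}
f^\pm\in W^{1,p}(\Omega)&\ \not\Rightarrow\ \sigma\in W^{1,p}(\Omega)\qquad\text{for every }p>1,\\
f^\pm\in BV(\Omega)&\ \not\Rightarrow\ \sigma\in BV(\Omega),\\
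f^\pm\in C^\infty(\overline\Omega)&\ \not\Rightarrow\ \sigma\in W^{1,3}(\Omega).
\end{aligned}\tag{2}
$$

He also gave refined Sobolev and Hölder exponents [5, (2.7)–(2.20)] and compactly supported versions [5, §5]. For smooth data, the spaces he excludes are $W^{1,3}$ and $C^{0,1/2+\varepsilon}$ up to the boundary, and $W^{1,5}$ and $C^{0,2/3+\varepsilon}$ in the interior. I know of no other proof of (2), and of no improvement. The later paper [6] treats a different problem, transport to the boundary.

### What is new

**Theorem.** *Let $d\ge2$ and let $B\subset\mathbb R^d$ be an open ball.*

**(A)** *There is $f\in C_c^\infty(B)$, with $\int f=0$ and $|f|\le\frac12$, such that whenever $f^+-f^-=f$, the transport density jumps across a piece of a hyperplane in $B$. In particular, $\sigma\notin W^{1,1}_{\rm loc}(B)$, and $\sigma$ has no continuous representative in $B$.*

**(B)** *There is $f\in C_c^1(B)$, with $\int f=0$ and $|f|\le\frac12$, such that whenever $f^+-f^-=f$, we have $\sigma\notin BV_{\rm loc}(B)$.*

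To deduce (2), let $\Omega$ be any bounded domain, for instance one of the triangles in [5]. Choose $B\Subset\Omega$ and take
$$f^+=1,\qquad f^-=1-f\qquad\text{on }\Omega .$$
Part (B) gives the second line of (2). Part (A) gives the first and third lines. It also gives all of [5, (2.7)–(2.20)], because the data are smooth while $\sigma$ lies in no $W^{1,q}_{\rm loc}$ with $q\ge1$ and in no local Hölder class. For versions on the whole space, let $f^+$ be a nonnegative smooth cutoff equal to $1$ on $B$, and put $f^-=f^+-f$.

The argument in [5] differentiates an implicitly defined function four times and derives two-sided estimates for the derivatives of $\sigma$ in degenerate coordinates. It then needs interface estimates on infinitely many adjacent triangles for $BV$, and a further correction to obtain compact support. None of these steps is needed here. Our data are explicit and compactly supported from the start, and our potentials are built from truncated distance functions. The proof also avoids a sign problem in the arXiv version of [5], explained in Section 5.

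Three ideas come from earlier work. Choosing the rays before the data is the method of [10, 3, 5]. The lemma below is the classical ray-by-ray construction (compare [7, 2, 11]), which we prove in full. Finally, Crasta and Finzi Vita [4, §4] observed a jump between a fan of rays and a family of parallel rays, in a sandpile problem where a wall on the boundary forces the fan. The new point in (A) is that a reflection produces such a jump from smooth data, with no boundary.

## 2. The transport density along prescribed rays

Let $u:\mathbb R^d\to\mathbb R$ be $1$-Lipschitz. A *ray chart* for $u$ is a smooth diffeomorphism
$$X(t,s)=\gamma(s)+t\,e(s),\qquad |e(s)|=1,$$
from $(0,\ell)\times S$ onto an open subset of $\mathbb R^d$, such that $u(X(t,s))+t$ does not depend on $t$. Here $S\subset\mathbb R^{d-1}$ is open. Write $J=|\det DX|$. The *flux* of a continuous function $f$ in the chart is
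$$W(t,s)=\int_0^t f(X(\tau,s))\,J(\tau,s)\,d\tau .$$

**Lemma.** *Let $f\in C_c(\mathbb R^d)$ vanish almost everywhere outside the images of at most countably many ray charts for $u$. Suppose that these images are disjoint and that, in every chart,*
$$W\ge0\qquad\text{and}\qquad W(\ell,\cdot)=0.\tag{3}$$
*Then $\int f=0$. Whenever $f^+-f^-=f$, the transport density is given by $\sigma\circ X=W/J$ in each chart, and it vanishes elsewhere.*

*Proof.* Integrating $W(\ell,s)=0$ over $s$ and summing over the charts gives $\int f=0$.

Put $q^\pm=\max(\pm f,0)$, so that $f^\pm=q^\pm+\min(f^+,f^-)$. In a given chart, let $A^\pm$ be the flux of $q^\pm$. These functions are continuous and nondecreasing in $t$, and $A^+-A^-=W$. By (3) they have the same value $M(s)$ at $t=\ell$. For $0<m<M(s)$, let $t^\pm(m,s)$ be the least $t$ with $A^\pm(t,s)\ge m$. Then
$$t^\pm(m,s)\le t\iff m\le A^\pm(t,s).$$
Hence $t^\pm$ is Borel, and $t^\pm(\cdot,s)$ pushes $dm$ forward to $q^\pm(X)J\,dt$. Since $A^+\ge A^-$, we also get
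$$t^+\le t^-,\qquad \big|\{m:\ t^+\le t<t^-\}\big|=W(t,s).\tag{4}$$

Push $dm\,ds$ forward by the map $(X(t^+,s),X(t^-,s))$, sum over the charts, and leave the common mass $\min(f^+,f^-)$ in place. This defines a plan $\lambda$. Since $t^+\le t^-$, we have $|z-z'|=u(z)-u(z')$ for $\lambda$-almost every $(z,z')$. Every plan $\lambda'$ therefore satisfies
$$\int|z-z'|\,d\lambda'\ \ge\ \int\big(u(z)-u(z')\big)\,d\lambda'=\int uf=\int|z-z'|\,d\lambda ,$$
so $\lambda$ is optimal.

The mass left in place contributes nothing to (1). By (4) and Fubini's theorem, each chart contributes
$$\iint\!\!\int_{t^+}^{t^-}\varphi(X(t,s))\,dt\,dm\,ds=\iint\varphi(X)\,W\,dt\,ds .$$
Since $dz=J\,dt\,ds$, the density is $W/J$. ∎

We use three elementary operations.

**Scaling.** Let $a,\delta>0$ and write $\hat z=(z-z_0)/\delta$. If the lemma applies to $f$ and $u$ and gives $\sigma$, then it applies to $af(\hat z)$ and $\delta u(\hat z)$, with charts $z_0+\delta X(t/\delta,s)$. It gives the density $a\delta\,\sigma(\hat z)$.

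**Adding variables.** Let $\eta\in C_c^\infty(\mathbb R^{d-2})$ be nonnegative and equal to $1$ near $0$. If the lemma applies to $f$ in the plane, then it applies to $f(z)\eta(v)$ in $\mathbb R^d$, with potential $u(z)$ and charts $(X(t,s),v)$. It gives the density $\sigma(z)\eta(v)$, which inherits a jump or infinite variation from $\sigma$.

**Gluing.** If the functions $u_n$ are $1$-Lipschitz and the open sets $U_n=\{u_n\ne0\}$ are disjoint, then $u=\sum u_n$ is $1$-Lipschitz. The only case to check is $z\in U_n$, $z'\notin U_n$. The segment $[z,z']$ then contains a point $b\in\partial U_n$, where all the summands vanish. So $|u(z)|+|u(z')|\le|z-b|+|b-z'|=|z-z'|$.

By the first two operations, it suffices to construct compactly supported planar examples to which the lemma applies. The size of $f$ and of its support does not matter.

## 3. Proof of (A): a jump

Below the $x$-axis, mass will move radially away from $(0,0)$ and radially towards $(6,0)$. Above the axis, it will move horizontally.

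**The data.** Fix nonnegative functions $w\in C_c^\infty((1,2))$ and $\chi\in C_c^\infty((-\frac12,\frac12))$, with $w\not\equiv0$ and $\chi=1$ near $0$. Write $r=\sqrt{x^2+y^2}$. Put $h=0$ for $x\le0$, and for $x>0$ put
$$
h(x,y)=\frac{w'(r)}{r}\cdot
\begin{cases}\chi(y),&y\ge0,\\ \chi(y/x),&y\le0.\end{cases}
$$
The support of $h$ is a compact subset of $\{\frac12<x<2\}$. Near each point of the positive $x$-axis both cutoffs equal $1$, so $h$ is smooth. Define
$$f(x,y)=h(x,y)-h(6-x,y),\qquad f\in C_c^\infty(\mathbb R^2).$$

**The potential.** Let $H_a$ be the half-line $\{a\}\times[0,\infty)$, and put
$$u=\big(3-\operatorname{dist}(\cdot,H_0)\big)_+-\big(3-\operatorname{dist}(\cdot,H_6)\big)_+ .$$
The first term vanishes for $x\ge3$ and the second for $x\le3$. By gluing, $u$ is $1$-Lipschitz.

**The charts.** The following three charts are disjoint and cover $\{f\neq0\}$ apart from the $x$-axis.

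1. *Left fan.* Take $X=t(\cos s,\sin s)$, with $0<t<3$ and $-\frac\pi2<s<0$. Here $u=3-t$ and $J=t$, so $W=\chi(\tan s)\,w(t)$. Thus (3) holds.

2. *Right fan.* Take $X=(6,0)+(3-t)(-\cos s,\sin s)$, with the same ranges of $t$ and $s$. Here $u=-t$ and $J=3-t$, so $W=\chi(\tan s)\,w(3-t)$. Again (3) holds.

3. *Strip.* Take $X=(x,y)$, with $t=x\in(0,6)$ and $s=y\in(0,\frac12)$. Here $u=3-x$ and $J=1$. Since $f$ is odd about $x=3$, we have $W(6-x,y)=W(x,y)$, and in particular $W(6,y)=0$. For $0<x\le3$, use $w'(r)/r=x^{-1}\partial_x[w(r)]$ and integrate by parts:
$$
W(x,y)=\chi(y)\left(\frac{w(r)}{x}+\int_0^x\frac{w\big(\sqrt{\xi^2+y^2}\big)}{\xi^2}\,d\xi\right)\ \ge\ 0.\tag{5}
$$
There is no boundary term at $0$, because $w(\sqrt{\xi^2+y^2})=0$ for $0\le\xi\le\frac12$. By symmetry, (3) holds on the whole strip.

**The jump.** Apply the lemma and consider the points with $2<x<4$. They are at distance more than $2$ from both $(0,0)$ and $(6,0)$. Hence $\sigma=0$ at those with $y<0$. For those with $0<y<\frac12$, formula (5) and the symmetry give
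$$
\sigma(x,y)=\chi(y)\int_0^2\frac{w\big(\sqrt{\xi^2+y^2}\big)}{\xi^2}\,d\xi
\ \xrightarrow[\,y\downarrow0\,]{}\ \int_1^2\frac{w(\xi)}{\xi^2}\,d\xi>0 .
$$
So $\sigma$ jumps by a positive constant across the segment $(2,4)\times\{0\}$. It has no continuous representative there, and $\partial_y\sigma$ has a nonzero singular part, which excludes $W^{1,1}_{\rm loc}$. ∎

## 4. Proof of (B): infinite variation

We send mass along the outer normals of a convex curve whose curvature oscillates rapidly. The source depends only on the distance to the curve, and the sink is far away, where the oscillation is weak. Each dyadic range of distances between them contributes a comparable amount to the variation of $\sigma$.

**The chart.** Let $L\ge3$ be an integer, and put
$$
\rho(\theta)=2+\cos(L^3\theta),\qquad e(\theta)=(\cos\theta,\sin\theta),\qquad
\gamma(\theta)=\int_0^\theta\rho(\alpha)\,e'(\alpha)\,d\alpha .
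$$
The curve $\gamma$ closes up at $\theta=2\pi$, passes through $0$, and has length $4\pi$. Its unit tangent $e'$ turns monotonically through one revolution. It therefore bounds a smooth convex body $K\subset\overline B(0,2\pi)$, with outer normal $e(\theta)$ at $\gamma(\theta)$.

The map $X(t,\theta)=\gamma(\theta)+te(\theta)$ gives the usual normal coordinates on $\mathbb R^2\setminus K$, with $t=\operatorname{dist}(\cdot,K)$. Since $\partial_tX=e$ and $\partial_\theta X=(t+\rho)e'$, we have
$$
J=t+\rho,\qquad |\nabla\phi|^2=(\partial_t\phi)^2+J^{-2}(\partial_\theta\phi)^2\tag{6}
$$
for every smooth $\phi$. Restricted to $(0,2L)\times(0,2\pi)$, the map $X$ is a ray chart for
$$u_L=\big(2L-\operatorname{dist}(\cdot,K)\big)_+ .$$

**The data.** Fix two smooth functions on $\mathbb R$, independent of $L$:

- a convex function $g$ with $g(t)=0$ for $t\le1$ and $g(t)=t-2$ for $t\ge3$, obtained by mollifying $(t-2)_+$ with an even kernel;
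- a function $\psi\ge0$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$.

Put $F_L=0$ on $K$, and outside $K$ put
$$F_L=g''(t)+\frac{\psi'(t/L)}{L}\,\frac{2+\rho}{t+\rho}.$$
Then $F_L$ is smooth, and both $F_L$ and $u_L$ are supported in $B(0,5L)$. The flux of $F_L$ is
$$W=\psi(t/L)\,\big[(t+\rho)g'(t)-g(t)\big].$$
Indeed, the bracket vanishes at $t=0$, has $t$-derivative $(t+\rho)g''\ge0$, and equals $2+\rho$ for $t\ge3$. As $L\ge3$, this gives $\partial_tW=JF_L$. It also gives (3).

By the lemma, the transport density is the smooth function $\sigma_L=W/J$, extended by zero. In particular,
$$\sigma_L=\frac{2+\rho}{t+\rho}\qquad\text{for }3\le t\le L .$$

**Two estimates.** Both follow from the identity
$$\partial_\theta\,\frac{2+\rho}{t+\rho}=\rho'\,\frac{t-2}{(t+\rho)^2}.\tag{7}$$
Below, $C$ denotes constants independent of $L$.

Since $1\le\rho\le3$, we have $|F_L|+|\partial_tF_L|\le C$. The derivative $\partial_\theta F_L$ vanishes unless $t\ge L$. There, (7) and $|\rho'|\le L^3$ give $J^{-1}|\partial_\theta F_L|\le CL^{-1}L^3t^{-2}\le C$. By (6),
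$$\|F_L\|_{C^1(\mathbb R^2)}\le C.\tag{8}$$

On the other hand, $\int_0^{2\pi}|\rho'|\,d\theta=4L^3$, and $(t-2)/(t+\rho)^2\ge1/(12t)$ for $t\ge3$. By (6) and (7),
$$
\int_{\mathbb R^2}|\nabla\sigma_L|\ \ge\ \int_3^L\!\!\int_0^{2\pi}|\partial_\theta\sigma_L|\,d\theta\,dt\ \ge\ \frac{L^3}{3}\log\frac L3.\tag{9}
$$

**Disjoint copies.** For $n\ge1$, let $z_n=(2^{-n},0)$ and $r_n=2^{-n-2}$. The discs $D_n=B(z_n,r_n)$ are disjoint. Choose integers $L_n$ with $\log(L_n/3)\ge r_n^{-4}$, put $\delta_n=r_n/(5L_n)$, and define
$$
f(z)=\sum_n r_n\delta_n\,F_{L_n}\!\Big(\frac{z-z_n}{\delta_n}\Big),\qquad
u(z)=\sum_n\delta_n\,u_{L_n}\!\Big(\frac{z-z_n}{\delta_n}\Big).
$$
The $n$-th terms are supported in $D_n$. By (8), the $n$-th term of $f$ has $C^1$ norm at most $Cr_n$. The series therefore converges in $C^1$, and $f\in C_c^1(\mathbb R^2)$.

By gluing, $u$ is $1$-Lipschitz. The lemma thus applies to all the scaled charts together, and gives
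$$\sigma(z)=r_n\delta_n^2\,\sigma_{L_n}\!\Big(\frac{z-z_n}{\delta_n}\Big)\qquad\text{on }D_n .$$
By (9),
$$
\int_{D_n}|\nabla\sigma|=r_n\delta_n^3\int_{\mathbb R^2}|\nabla\sigma_{L_n}|
\ \ge\ \frac{r_n^4}{375}\log\frac{L_n}{3}\ \ge\ \frac1{375}.
$$
Every neighbourhood of the origin contains infinitely many of the discs $D_n$, so $\sigma$ has infinite variation in each such neighbourhood. ∎

## 5. A remark on the sign condition

The inequality $W\ge0$ in (3) is essential and does not follow from mass balance. In the arXiv version of [5], the data satisfy
$$f^+-f^-=\beta\big(12x_1^2-12x_1+2-\eta''(x_2)\big),$$
where $\beta>0$, $\eta''$ is continuous, and $\eta''(0)=0$. As $a\to0$, the proposed rays $l_a$ approach the segment from $(0,0)$ to $(1,0)$. For small $a$, the difference $f^+-f^-$ is therefore positive near both ends of $l_a$.

The flux vanishes at both ends, so it must change sign. Indeed, as $a\to0$, the expression for $\sigma$ in [5, (3.4)] tends to
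$$\frac{\beta}{x_1}\int_0^{x_1}(12\xi^2-12\xi+2)\,\xi\,d\xi=\beta x_1(1-x_1)(1-3x_1),$$
which is negative for $\frac13<x_1<1$. That expression is thus not the transport density of those data. I have not compared the journal version.

I therefore make no claim about Propositions 2.1 and 2.3 of [5], which concern those particular data. All the non-implications stated in [5] are true, by the theorem above.
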